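# Entanglement entropy of random tensor networks with many minimal cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the constant order term in the von Neumann entropy of a random tensor network of large bond dimension. No assumption is made on the number or the position of the minimal cuts.

First, we show that Page's formula bounds the entropy of every circular element with operator coefficients, once the logarithms of the two dimensions are replaced by the entropies of the row and column covariances.

Second, we prove that the entropy of any network with maximally entangled links lies between the free energies of its cuts at the inverse temperatures $1$ and $\log 4$. Both numbers are optimal. The upper bound extends to non-trivial link and bulk states.

Next, for a network with $k$ minimal cuts, we deduce that the correction to the Ryu–Takayanagi formula lies between $\frac12\log_2k$ and $\log k$. The first value is attained exactly when the minimal cuts form a Boolean lattice.

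Finally, we find the optimal inverse temperature in the upper bound for each Rényi entropy of order $0<\alpha<1$.

## Introduction

Let $G$ be a finite graph with vertex set $V\cup\{A,B\}$ and edge set $E$. Multiple edges are allowed and loops are not. We assume that every vertex of $V$ is joined by a path to $A$ or to $B$.

On each edge $e$ place a *link state* $\varphi_e=\sum_{a=1}^{D_e}\sqrt{\lambda_{e,a}}\,|a\rangle\otimes|a\rangle$ of norm one, with one tensor factor at each endpoint. Let $\varphi_0$ be a unit vector in $\bigotimes_x\mathbb C^{b_x}$, called the *bulk state*, with one factor at each vertex $x$. If $\mathcal H_x$ is the tensor product of all factors at $x$, then
$$\varphi=\varphi_0\otimes\bigotimes_{e\in E}\varphi_e\in\mathcal H_A\otimes\mathcal H_B\otimes\bigotimes_{v\in V}\mathcal H_v .$$
The *random tensor network* is the vector in $\mathcal H_A\otimes\mathcal H_B$ obtained by contracting each $\mathcal H_v$, $v\in V$, with an independent standard complex Gaussian vector. We write $\rho_A$ for its normalized reduced state on $\mathcal H_A$, and $S(\rho)=-\operatorname{Tr}\rho\log\rho$. Logarithms are natural unless a base is shown.

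A *cut* is a subset $W\subset V$. Let $\partial W$ be the set of edges with exactly one endpoint in $W\cup\{A\}$, and put $D(W)=\prod_{e\in\partial W}D_e$. The cut is *minimal* if it minimizes $D(W)$. Let $\varphi_W$ be the reduced state of $\varphi$ on the vertices $W\cup\{A\}$. The network is *flat* if all $\lambda_{e,a}=1/D_e$ and all $b_x=1$. In that case $S(\varphi_W)=\log D(W)$.

Hayden, Nezami, Qi, Thomas, Walter and Yang [9] proposed these states as a model for the Ryu–Takayanagi formula [16]. Suppose that the network is flat, that all $D_e=D$, and that there are $k$ minimal cuts, each with $m$ edges. They showed that the second Rényi entropy is $m\log D-\log k+o(1)$. For the von Neumann entropy,
$$S(\rho_A)=m\log D-\Delta(G)+o(1),$$
this gives $0\le\Delta(G)\le\log k$, which decides the matter when $k=1$. On a square lattice, however, $k$ can be exponential in $m$. The problem treated here is to find the size of $\Delta(G)$ for an arbitrary graph.

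For one vertex between two edges, Page's formula [15] gives $\Delta=\frac12$. Chains lead to Fuss–Catalan laws, see Collins, Nechita and Życzkowski [3]. Cheng, Lancien, Penington, Walter and Witteveen [2] treated non-trivial links with one minimal cut or with two non-intersecting ones.

For general $G$ the rescaled spectrum has a limit $\mu_G$, and $\Delta(G)=\int x\log x\,d\mu_G$; see Hastings [8] and Fitter, Loulidi and Nechita [4]. By [4] and Hu and Nechita [10], the moments of $\mu_G$ count the order preserving maps from a certain poset to the lattices of non-crossing partitions. These papers construct $\mu_G$ explicitly when the poset is series-parallel. Recently Xu, Fu, Qiao and Tao [18] bounded the corrections of all Rényi orders from above by a constant depending on $G$, and proved that the rescaled largest eigenvalue tends to the right edge of $\mu_G$. To our knowledge, no lower bound for $\Delta(G)$ that grows with $k$ was known for general graphs.

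The Main Theorem gives the optimal lower bound proportional to $\log k$. It determines $\Delta(G)$ from $k$ alone, up to the factor $\log4\approx1.39$, and it applies to unequal bond dimensions as well. We do not compute $\mu_G$. Instead we remove the vertices one at a time and control each step by a sharp entropy inequality for circular elements.

The results are described in Section 1. Sections 2 and 3 collect what we need about permutations, cuts and free probability. The inequality for circular elements is proved in Section 4. In Section 5 we iterate it and relate the outcome to Gaussian networks. Section 6 contains the Main Theorem and its consequences for $\Delta(G)$, and Section 7 treats Rényi entropies.

## 1. Statement of Results

First, we consider a single vertex. Define
$$\operatorname{Pg}(a,b)=\min(a,b)-\tfrac12e^{-|a-b|}.$$
By Page's formula, a uniformly random state on $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$ has entropy close to $\operatorname{Pg}(\log d_1,\log d_2)$ when both dimensions are large. In the free limit no other covariance with the same marginal entropies gives more.

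**Theorem 1.1.** *Let $K_1,\dots,K_N$ belong to a von Neumann algebra with a finite faithful normal trace $\operatorname{Tr}$. Put $\rho_1=\sum K_jK_j^*$ and $\rho_2=\sum K_j^*K_j$, and suppose that $\operatorname{Tr}\rho_1=1$. If $c_1,\dots,c_N$ is a free circular system and $Z=\sum K_j\otimes c_j$, then*
$$S(ZZ^*)\le\operatorname{Pg}\big(S(\rho_1),S(\rho_2)\big).$$

Second, we turn to networks. By the *limit of large bond dimension* we mean any sequence of networks on a fixed graph $G$ such that, for some constant $C$,
$$D_{\min}:=\min_eD_e\to\infty,\qquad\lambda_{e,a}\le C/D_e,\qquad\prod_xb_x\le C.\tag{1.1}$$
The $D_e$ may grow at unrelated rates. The free energy of the cuts at inverse temperature $\beta>0$ is
$$F(\beta)=-\frac1\beta\log\sum_{W\subset V}D(W)^{-\beta}.$$
It increases with $\beta$, and its limit as $\beta\to\infty$ is the Ryu–Takayanagi term $\min_W\log D(W)$.

**Main Theorem.** *For every $\varepsilon>0$, with probability tending to one in the limit of large bond dimension,*
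$$-\log\sum_{W\subset V}\operatorname{Tr}\varphi_W^2-\varepsilon\ \le\ S(\rho_A)\ \le\ -\log_4\sum_{W\subset V}4^{-S(\varphi_W)}+\varepsilon.\tag{1.2}$$
*For flat networks this reads*
$$F(1)-\varepsilon\le S(\rho_A)\le F(\log4)+\varepsilon.\tag{1.3}$$
*Here $1$ cannot be replaced by a larger number, nor $\log4$ by a smaller one.*

The lower bound is the second Rényi bound of [9]. The upper bound is the new part.

Next, we specialize to flat networks with equal bond dimensions.

**Theorem 1.2.** *If $G$ has $k$ minimal cuts, then*
$$\tfrac12\log_2k\le\Delta(G)\le\log k.$$
*Equality holds on the left if and only if the minimal cuts form a Boolean lattice.*

Thus each doubling of the number of minimal cuts accounts for at least Page's $\frac12$. When the cuts are short compared with $\log k$, the correction is close to the other end of the interval.

**Theorem 1.3.** *Suppose that $G$ has $k$ minimal cuts with $m$ edges each. For a minimal cut $W$, let $\delta(W)$ be the number of elements covered by $W$ in the lattice of minimal cuts. Then*
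$$\Delta(G)\ge\log\sum_{W\text{ minimal}}2^{-\delta(W)}\ge\log k-m\log2.$$

Finally, let $S_\alpha(\rho)=(1-\alpha)^{-1}\log\operatorname{Tr}\rho^\alpha$, and put
$$\operatorname{Cat}_\alpha=\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)\Gamma(2+\alpha)},\qquad\beta_\alpha=\frac{(\alpha-1)\log2}{\log\operatorname{Cat}_\alpha}.$$

**Theorem 1.4.** *Let $0<\alpha<1$ and $\varepsilon>0$. With probability tending to one in the limit of large bond dimension,*
$$S_\alpha(\rho_A)\le-\frac1{\beta_\alpha}\log\sum_{W\subset V}e^{-\beta_\alpha S_\alpha(\varphi_W)}+\varepsilon.$$
*The number $\beta_\alpha$ cannot be replaced by a smaller one.*

## 2. Preliminaries on permutations and cuts

### 2.1. Basic properties and definitions

For $\sigma$ in the symmetric group $\mathfrak S_n$, let $|\sigma|$ be $n$ minus the number of cycles of $\sigma$. Then $d(\sigma,\sigma')=|\sigma^{-1}\sigma'|$ is a bi-invariant metric. For $\gamma\in\mathfrak S_n$ put
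$$[\gamma]=\{\sigma\in\mathfrak S_n:\ |\sigma|+d(\sigma,\gamma)=|\gamma|\}.$$

Let $\gamma_n=(1\,2\cdots n)$. Taking cycles as blocks identifies $[\gamma_n]$ with the lattice $NC(n)$ of non-crossing partitions, so it has $\operatorname{Cat}_n\le4^n$ elements. Moreover, $[\gamma_n\times\gamma_n]=[\gamma_n]\times[\gamma_n]$ inside $\mathfrak S_{2n}$. For these facts see [1] and [14, Lecture 23].

### 2.2. Cuts and flows

Put $Q=\min_WD(W)$. We use two classical facts [5]. The minimal cuts are closed under union and intersection. Also, by the max-flow min-cut theorem, the paths $P$ from $A$ to $B$ can be given weights $y_P\ge0$ with
$$\sum_Py_P=\log Q,\qquad s_e:=\log D_e-\sum_{P\ni e}y_P\ge0\quad(e\in E).$$

Flows are used to select dominant permutations in [3, 4, 8]. We need a version whose error depends only on $D_{\min}$.

**Lemma 2.1.** *Let $\gamma\in\mathfrak S_n$ and $(\sigma_v)\in\mathfrak S_n^V$. Put $\sigma_A=\gamma$ and $\sigma_B=\mathrm{id}$, and let $d_e=d(\sigma_x,\sigma_y)$ for an edge $e$ with endpoints $x,y$. Then*
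$$\prod_eD_e^{-d_e}\le Q^{-|\gamma|}.$$
*If $\sigma_v\notin[\gamma]$ for some $v$, the right side can be replaced by $Q^{-|\gamma|}/D_{\min}$.*

*Proof.* We have
$$\sum_ed_e\log D_e=\sum_Py_P\sum_{e\in P}d_e+\sum_es_ed_e.\tag{2.1}$$
The triangle inequality gives $\sum_{e\in P}d_e\ge|\gamma|$, and the first claim follows.

Suppose that $V'=\{v:\sigma_v\notin[\gamma]\}$ is not empty. By our assumption on $G$, some edge $e_0$ has exactly one endpoint in $V'$. Then $d_{e_0}\ge1$. Every path through $e_0$ meets $V'$, so it has $\sum_{e\in P}d_e\ge|\gamma|+1$. Hence (2.1) is at least
$$|\gamma|\log Q+\sum_{P\ni e_0}y_P+s_{e_0}=|\gamma|\log Q+\log D_{e_0}.\qquad\square$$

## 3. Preliminaries on Free Probability

### 3.1. Circular systems

Let $c_1,c_2,\dots$ be $*$-free standard circular elements in a tracial $W^*$-probability space $(\mathcal A,\tau)$. The free Wick formula [14] gives
$$\tau(c_{i_1}c_{j_1}^*\cdots c_{i_n}c_{j_n}^*)=\#\{\sigma\in[\gamma_n]:\ j_l=i_{\sigma(l)}\text{ for all }l\}.\tag{3.1}$$
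For independent standard complex Gaussian variables the same formula holds with $\mathfrak S_n$ in place of $[\gamma_n]$.

Let $\mathcal M$ be a von Neumann algebra with a finite faithful normal trace $\operatorname{Tr}$, not necessarily normalized. The trace $\operatorname{Tr}\otimes\tau$ is also denoted by $\operatorname{Tr}$. Rectangular matrices are made square by adding zeros, which changes none of the entropies below.

We recall the equation for an operator-valued semicircular element, see [17] and [13, Chapter 9]. Let $s=\sum a_j\otimes s_j$, where the $a_j$ are selfadjoint elements of a von Neumann algebra and the $s_j$ are free standard semicircular elements. For $\operatorname{Im}z>0$, the element $\mathcal G=(\mathrm{id}\otimes\tau)[(z-s)^{-1}]$ satisfies
$$z=\mathcal G^{-1}+\sum_ja_j\mathcal Ga_j.\tag{3.2}$$

### 3.2. Entropy

For $\rho\ge0$ with $\operatorname{Tr}\rho=1$, the entropies $S(\rho)$ and $S_\alpha(\rho)$ are defined as for matrices. They are finite, and they may be negative. By traciality, $ZZ^*$ and $Z^*Z$ have the same entropies.

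For $x\ge0$ one has
$$x\log x-x=\int_0^\infty\Big(\frac{xt}{1+t}-\log(1+tx)\Big)\frac{dt}{t^2},$$
as is seen by evaluating at $x=1$ and differentiating in $x$. Therefore
$$-S(\rho)=1+\int_0^\infty\Big(\frac t{1+t}-\operatorname{Tr}\log(1+t\rho)\Big)\frac{dt}{t^2}.\tag{3.3}$$

## 4. Circular elements with operator coefficients

In this section we prove Theorem 1.1, whose notation we keep.

### 4.1. A variational formula

Put $\theta(x)=x-1-\log x$. For $t\ge0$ and positive invertible $Y_1,Y_2\in\mathcal M$, define
$$\Lambda_t(Y_1,Y_2)=\operatorname{Tr}\theta(Y_1)+\operatorname{Tr}\theta(Y_2)+t\sum_j\operatorname{Tr}(Y_1K_jY_2K_j^*).$$

Formulas of the following kind are known. See [7] for matrices with a variance profile, and Mai and Speicher [12] and Kargin [11] for matrix-valued semicircular elements. Geodesic convexity is also used in [11]. We give a proof of the form we need.

**Lemma 4.1.** $\operatorname{Tr}\log(1+tZZ^*)=\min_{Y_1,Y_2}\Lambda_t(Y_1,Y_2)$.

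*Proof.* The elements
$$R_1=(\mathrm{id}\otimes\tau)[(1+tZZ^*)^{-1}],\qquad R_2=(\mathrm{id}\otimes\tau)[(1+tZ^*Z)^{-1}]$$
are positive and invertible, and they depend smoothly on $t$. Apply (3.2) to $s=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}$ and $z=i/\sqrt t$. The off-diagonal entries of $\mathcal G$ vanish because $(c_j)$ and $(-c_j)$ have the same $*$-distribution. Thus $\mathcal G=-i\sqrt t\operatorname{diag}(R_1,R_2)$, and (3.2) becomes
$$R_1^{-1}=1+t\sum_jK_jR_2K_j^*,\qquad R_2^{-1}=1+t\sum_jK_j^*R_1K_j.\tag{4.1}$$

These equations say that $(R_1,R_2)$ is a critical point of $\Lambda_t$. Consequently
$$\frac d{dt}\Lambda_t(R_1,R_2)=\sum_j\operatorname{Tr}(R_1K_jR_2K_j^*)=\frac{\operatorname{Tr}(1-R_1)}t=\frac d{dt}\operatorname{Tr}\log(1+tZZ^*).$$
Both functions vanish at $t=0$, so they are equal.

It remains to see that this critical point is a minimum. Write $Y_i=R_i^{1/2}e^{H_i}R_i^{1/2}$ with $H_i$ selfadjoint, and put $Y_i(u)=R_i^{1/2}e^{uH_i}R_i^{1/2}$. The function $\operatorname{Tr}\log Y_i(u)$ has constant derivative $\operatorname{Tr}H_i$, and $\operatorname{Tr}Y_i(u)=\operatorname{Tr}(R_ie^{uH_i})$ is convex. With $K_j'=R_1^{1/2}K_jR_2^{1/2}$ we have
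$$\operatorname{Tr}(Y_1(u)K_jY_2(u)K_j^*)=\langle e^{uT}K_j',K_j'\rangle,$$
where $T$ is the selfadjoint operator $K\mapsto H_1K+KH_2$ on $L^2(\mathcal M)$. This is convex too. So $u\mapsto\Lambda_t(Y_1(u),Y_2(u))$ is convex and has derivative zero at $u=0$. Its value at $1$ is therefore at least its value at $0$. $\square$

### 4.2. Motivating example

Fix $r\in(0,1]$. Let $\psi:[0,\infty)\to[0,1)$ be the inverse of the increasing function
$$t(\psi)=\frac{\psi}{(1-\psi)(1-r\psi)}.$$
Define the decreasing functions $f(t)=1-\psi(t)$ and $g(t)=1-r\psi(t/r)$. For $x,y>0$ put
$$\ell_t(x,y)=\frac{\theta(f(tx))}x+\frac{\theta(g(ty))}y+tf(tx)g(ty)\ \ge0.$$

**Example 4.2.** Let $Z$ be a $d_1\times d_2$ matrix of $*$-free circular entries of variance $1/(d_1d_2)$, and let $r=d_1/d_2\le1$. By unitary invariance $R_1$ and $R_2$ are scalars. Equations (4.1) give $R_1=f(t/d_1)$ and $R_2=g(t/d_2)$. Hence $\operatorname{Tr}\log(1+tZZ^*)=\ell_t(1/d_1,1/d_2)$.

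We will use the same $f$ and $g$ as test functions for a general $Z$. We first record their behavior at $0$ and at $\infty$. The definition gives $\psi(t)\le t$ and $1-r\psi(t)\ge1-\psi(t)\ge1/(1+t)$. With $s=\min(x,y/r)$ we also have
$$f(tx)g(ty)\le f(ts)g(rts)=\frac{\psi(ts)}{ts}\le\frac1{ts}.$$
It follows that
$$\ell_t(x,y)=t+O(t^2)\quad(t\to0),\qquad\ell_t(x,y)=O(\log t)\quad(t\to\infty),\tag{4.2}$$
where the first estimate is uniform for bounded $x,y$.

At $(x,y)=(1,r)$ we find $\ell_t(1,r)=-\psi-\log(1-\psi)-r^{-1}\log(1-r\psi)$, with $\psi=\psi(t)$. Its derivative in $\psi$ is
$$\frac1{1-\psi}+\frac1{1-r\psi}-1=\psi\,\frac{d\log t}{d\psi}.$$
Thus
$$\frac d{dt}\ell_t(1,r)=\frac{\psi(t)}t.\tag{4.3}$$

In view of (3.3), we define
$$J(x,y)=1+\int_0^\infty\Big(\frac t{1+t}-\ell_t(x,y)\Big)\frac{dt}{t^2}.$$

**Lemma 4.3.** *The function $(u,v)\mapsto J(e^u,e^v)$ is convex on $\mathbb R^2$, and $J(x,rx)=\log x+r/2$.*

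*Proof.* After the substitutions $t\mapsto t/x$ and $t\mapsto t/y$, the two terms containing $\theta$ contribute constants to $J$. In the remaining term substitute $t\mapsto t/x$ and use
$$\int_0^\infty\Big(\frac1{1+t/x}-\frac1{1+t}\Big)\frac{dt}t=\log x.$$
This gives
$$J(e^u,e^v)=\text{const}+u+j(v-u),\qquad j(w)=\int_0^\infty\Big(\frac1{1+t}-f(t)g(te^w)\Big)\frac{dt}t.$$
By Tonelli's theorem, for $w_1<w_2$,
$$j(w_2)-j(w_1)=\int_{w_1}^{w_2}\int_0^\infty f(se^{-w})\,(-g'(s))\,ds\,dw.$$
The inner integral increases with $w$, since $f$ is decreasing and $-g'\ge0$. So $j$ is convex, which proves the first claim. We also see that $J(x,rx)=\log x+J(1,r)$.

To find $J(1,r)$, integrate by parts twice, using (4.2) and (4.3). As $\epsilon\to0$,
$$\int_\epsilon^\infty\ell_t(1,r)\frac{dt}{t^2}=\frac{\ell_\epsilon(1,r)}\epsilon+\frac{\psi(\epsilon)}\epsilon+\int_{\psi(\epsilon)}^1\frac{(1-\psi)(1-r\psi)}\psi\,d\psi=1-\frac r2-\log\epsilon+o(1).$$
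Since $\int_\epsilon^\infty\frac{dt}{t(1+t)}=-\log\epsilon+o(1)$, we obtain $J(1,r)=r/2$. $\square$

In particular, the element of Example 4.2 has entropy $\operatorname{Pg}(\log d_1,\log d_2)$, so equality can occur in Theorem 1.1.

### 4.3. Page's formula as an upper bound

*Proof of Theorem 1.1.* Write $S_i=S(\rho_i)$. Replacing $Z$ by $Z^*$ if necessary, we may assume $S_1\le S_2$. Take $r=e^{S_1-S_2}$.

Left multiplication by $\rho_1$ and right multiplication by $\rho_2$ are commuting positive operators on $L^2(\mathcal M)$. Let $\nu$ be the sum of their joint spectral measures at the vectors $K_j$. For bounded Borel functions $a,b$ we then have
$$\int a(x)b(y)\,d\nu=\sum_j\operatorname{Tr}\big(a(\rho_1)K_jb(\rho_2)K_j^*\big).$$
In particular,
$$\int a(x)\,d\nu=\operatorname{Tr}\rho_1a(\rho_1),\qquad\int b(y)\,d\nu=\operatorname{Tr}\rho_2b(\rho_2).\tag{4.4}$$
Hence $\nu$ is a probability measure carried by a bounded subset of $(0,\infty)^2$. Moreover $\int\log x\,d\nu=-S_1$ and $\int\log y\,d\nu=-S_2$.

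Apply Lemma 4.1 with $Y_1=f(t\rho_1)$ and $Y_2=g(t\rho_2)$. Since $\theta(f(0))=\theta(g(0))=0$, the kernels of $\rho_1$ and $\rho_2$ do not contribute, and
$$\operatorname{Tr}\log(1+tZZ^*)\le\int\ell_t(x,y)\,d\nu.\tag{4.5}$$

Insert this in (3.3) and exchange the integrals. The exchange is justified by (4.2) for $t\le1$ and by $\ell_t\ge0$ for $t\ge1$. Lemma 4.3 and Jensen's inequality now give
$$-S(ZZ^*)\ge\int J(x,y)\,d\nu\ge J(e^{-S_1},e^{-S_2})=-S_1+\frac r2.\qquad\square$$

The function $\operatorname{Pg}$ is increasing in each variable, and $\operatorname{Pg}(a+c,b+c)=\operatorname{Pg}(a,b)+c$. To iterate it, we compare it with two simpler functions.

**Lemma 4.4.**

*(i) Let $M(r)=1+\sum_{n\ge1}a_nr^n$ with $a_n\ge0$, $M(1)=2$ and $M'(1)=\beta<\infty$. Then $M(r)\ge1+r^\beta$ for $0<r\le1$.*

*(ii) For real $a,b$ we have $4^{-\operatorname{Pg}(a,b)}\ge4^{-a}+4^{-b}$, with equality only if $a=b$.*

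*(iii) For real $a,b$ we have $e^{-\operatorname{Pg}(a,b)}\ge e^{-a}+\frac12e^{-b}$.*

*Proof.* (i) We have $\sum a_n=1$ and $\sum na_n=\beta$, so this is the weighted inequality between arithmetic and geometric means. It is strict for $r<1$ if at least two of the $a_n$ are positive.

(ii) Let $a\le b$ and $r=e^{a-b}$. The claim is $2^r\ge1+r^{\log4}$, which is (i) for $M(r)=2^r$.

(iii) If $a\le b$, the claim is $e^{r/2}\ge1+r/2$. If $a>b$, that case gives the lower bound $e^{-b}+\frac12e^{-a}$, which exceeds $e^{-a}+\frac12e^{-b}$. $\square$

## 5. Free tensor networks

We now replace each Gaussian vector by a circular system. The entropy bound then holds exactly, for every vector $\varphi$.

### 5.1. Basic properties and definitions

Let $\varphi$ be any unit vector in $\mathcal H_A\otimes\mathcal H_B\otimes\bigotimes_v\mathcal H_v$, and fix orthonormal bases of these spaces. Let $U,W\subset V$ be disjoint. For a multi-index $i=(i_u)_{u\in U}$, fix the index of $\varphi$ at each $u\in U$ to be $i_u$. Arrange the remaining entries as a matrix $\varphi_i^W$, with the indices at $W\cup\{A\}$ labelling rows and all others labelling columns.

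**Definition 5.1.** Put
$$Z_{U,W}=\sum_i\varphi_i^W\otimes\bigotimes_{u\in U}c_{i_u},\qquad S(U,W)=S(Z_{U,W}Z_{U,W}^*).$$
Here $Z_{U,W}$ is a matrix over $\mathcal A^{\otimes U}$, and $\operatorname{Tr}Z_{U,W}Z_{U,W}^*=1$. We call $Z_\varphi:=Z_{V,\emptyset}$ the *free tensor network* of $\varphi$.

The next proof regards each index in turn as a column index or as a row index. The same scheme gives the iterated Khintchine inequalities of Haagerup and Pisier [6].

**Theorem 5.2.** *For every $v\in U$,*
$$S(U,W)\le\operatorname{Pg}\big(S(U\setminus v,W),\,S(U\setminus v,W\cup v)\big).\tag{5.1}$$
*Consequently*
$$4^{-S(U,W)}\ge\sum_{W\subset W'\subset W\cup U}4^{-S(\varphi_{W'})}.\tag{5.2}$$

*Proof.* Separating the tensor factor of $v$, write $Z_{U,W}=\sum_jK_j\otimes c_j$, where the $K_j$ are matrices over $\mathcal A^{\otimes(U\setminus v)}$. Placed side by side, the $K_j$ form $Z_{U\setminus v,W}$. Placed one above the other, they form $Z_{U\setminus v,W\cup v}$. Hence
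$$\sum_jK_jK_j^*=Z_{U\setminus v,W}Z_{U\setminus v,W}^*,\qquad\sum_jK_j^*K_j=Z_{U\setminus v,W\cup v}^*Z_{U\setminus v,W\cup v},$$
and (5.1) is Theorem 1.1. Since $S(\emptyset,W)=S(\varphi_W)$, inequality (5.2) follows from Lemma 4.4(ii) by induction on $|U|$. $\square$

### 5.2. The limit of large bond dimension

Let $\varphi$ again be built from link states and a bulk state. Viewed as a matrix, the random tensor network is
$$X=\sum_i\varphi_i^\emptyset\prod_{v\in V}\xi_{v,i_v},$$
where the $\xi_{v,j}$ are independent standard complex Gaussian variables. Thus $\rho_A=XX^*/\operatorname{Tr}XX^*$.

For $\gamma\in\mathfrak S_n$ and $\sigma\in\mathfrak S_n^V$, with $\sigma_A=\gamma$ and $\sigma_B=\mathrm{id}$, put
$$w_\gamma(\sigma)=\sum_{z^1,\dots,z^n}\ \prod_{l=1}^n\varphi(z^l)\,\overline{\varphi\big((z_x^{\sigma_x(l)})_x\big)}.$$
Here each $z^l=(z^l_x)_x$ runs over the multi-indices of $\varphi$. The two forms of (3.1) give
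$$\mathbb E\prod_{c\text{ cycle of }\gamma}\operatorname{Tr}(XX^*)^{\#c}=\sum_{\sigma\in\mathfrak S_n^V}w_\gamma(\sigma),\qquad\operatorname{Tr}(Z_\varphi Z_\varphi^*)^n=\sum_{\sigma\in[\gamma_n]^V}w_{\gamma_n}(\sigma),\tag{5.3}$$
where $\#c$ is the length of $c$.

**Proposition 5.3.** *Under (1.1), $S(\rho_A)-S(Z_\varphi Z_\varphi^*)\to0$ in probability. The same holds for $S_\alpha$, $0<\alpha<1$.*

*Proof.* We write $Z=Z_\varphi$ and first compare moments.

The weight $w_\gamma(\sigma)$ is a product of one factor for $\varphi_0$ and one for each edge. The first is an inner product of two unit vectors. An edge $e$ with endpoints $x,y$ contributes $\prod_c\sum_a\lambda_{e,a}^{\#c}$, where $c$ runs over the cycles of $\sigma_x\sigma_y^{-1}$. Therefore
$$|w_\gamma(\sigma)|\le\prod_e(C/D_e)^{d_e}.$$

Put $T_n=Q^{n-1}\operatorname{Tr}(XX^*)^n$ and $t_n=Q^{n-1}\operatorname{Tr}(ZZ^*)^n$. Apply Lemma 2.1 to (5.3) with $\gamma=\gamma_n$ and with $\gamma=\gamma_n\times\gamma_n$. In the second case the weights factorize on $[\gamma]^V=[\gamma_n]^V\times[\gamma_n]^V$. With $L=4^{|V|}C^{|E|}$ we obtain, for each fixed $n\ge1$,
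$$t_n\le L^n,\qquad\mathbb ET_n=t_n+O(D_{\min}^{-1}),\qquad\mathbb ET_n^2=t_n^2+O(D_{\min}^{-1}).$$
Hence $T_n-t_n\to0$ in $L^2$. The first bound holds for all $n$, so $\|QZZ^*\|\le L$.

Next we bound ranks. The Schmidt rank of $\varphi$ across a minimal cut is at most $CQ$. Contracting the two sides of a Schmidt decomposition separately writes each of $X$ and $Z$ as a product of two matrices with inner dimension at most $CQ$. So the support projections of $XX^*$ and $ZZ^*$ have trace at most $CQ$.

Now let $h(x)=-x\log x$ or $h(x)=x^\alpha$, and let $\epsilon>0$. Choose a polynomial $p$ with $p(0)=0$ and $|h-p|\le\epsilon$ on $[0,2L]$. Then choose $n$ such that $|h(x)-p(x)|\le\epsilon(x/L)^n$ for $x\ge2L$. Since $h-p$ vanishes at $0$,
$$Q^{-1}\operatorname{Tr}|h-p|(QZZ^*)\le\epsilon C,\qquad\mathbb E\,Q^{-1}\operatorname{Tr}|h-p|(QXX^*)\le\epsilon C+\epsilon+o(1).$$
Together with the comparison of moments, this shows that
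$$Q^{-1}\operatorname{Tr}h(QXX^*)-Q^{-1}\operatorname{Tr}h(QZZ^*)\to0\quad\text{in }L^1.\tag{5.4}$$

For $h(x)=-x\log x$, the two terms in (5.4) are
$$T_1\big(S(\rho_A)-\log Q-\log T_1\big)\qquad\text{and}\qquad S(ZZ^*)-\log Q.$$
The second lies in $[-\log L,\log C]$, and $T_1\to1$ in probability. This proves the claim for $S$.

For $h(x)=x^\alpha$, the two terms are $T_1^\alpha Q^{\alpha-1}\operatorname{Tr}\rho_A^\alpha$ and $Q^{\alpha-1}\operatorname{Tr}(ZZ^*)^\alpha$. The second lies in $[L^{\alpha-1},C^{1-\alpha}]$, so we may take logarithms. $\square$

## 6. Main Theorem and first consequences

We combine the results of the last section and then specialize to equal bond dimensions.

### 6.1. Proof of the Main Theorem

Two known cases will show that the constants are optimal.

**Example 6.1.** Let $G$ be a path from $A$ to $B$ with $k$ edges, and take the flat network with all $D_e=D$. There are $k$ minimal cuts, so $F(\beta)=\log D-\beta^{-1}\log k+o(1)$. Up to a scalar, $X$ is a product of $k-1$ independent Ginibre matrices. The limiting spectrum is a Fuss–Catalan law, and by [3],
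$$\Delta(G)=\frac12+\frac13+\dots+\frac1k.$$
For $k=2$ this is Page's value $\frac12$. For large $k$ it is $\log k+O(1)$.

*Proof of the Main Theorem.* By Proposition 5.3 it suffices to bound $S(Z_\varphi Z_\varphi^*)$. The upper bound in (1.2) is (5.2) with $U=V$ and $W=\emptyset$.

For the lower bound, Jensen's inequality gives $S(Z_\varphi Z_\varphi^*)\ge-\log\operatorname{Tr}(Z_\varphi Z_\varphi^*)^2$. An element $\sigma\in[\gamma_2]^V$ is determined by the cut $W=\{v:\sigma_v=\gamma_2\}$, and $w_{\gamma_2}(\sigma)=\operatorname{Tr}\varphi_W^2$. So (5.3) gives $\operatorname{Tr}(Z_\varphi Z_\varphi^*)^2=\sum_W\operatorname{Tr}\varphi_W^2$.

In a flat network, $\varphi_W$ has $D(W)$ equal nonzero eigenvalues, and (1.3) follows. In Example 6.1, the case $k=2$ excludes every $\beta<\log4$ from the upper bound. Given $\beta>1$, a sufficiently large $k$ excludes it from the lower bound. $\square$

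### 6.2. The correction to the Ryu–Takayanagi formula

For the rest of this section the network is flat and all $D_e=D$. We denote the lattice of minimal cuts by $\mathcal L$, so that $|\mathcal L|=k$ and $Q=D^m$.

In this case each $t_n$ in the proof of Proposition 5.3 is a polynomial in $1/D$, so it converges. The polynomial approximation in that proof then shows that
$$\Delta(G)=\lim_{D\to\infty}\big(m\log D-S(Z_\varphi Z_\varphi^*)\big)$$
exists and is the limit in probability of $m\log D-S(\rho_A)$. It equals $\int x\log x\,d\mu_G$, where $\mu_G$ has the moments $\lim t_n$.

We use the following result of [4, 10] once. If $\mathcal P$ is the poset whose lattice of order ideals is $\mathcal L$, then the $n$-th moment of $\mu_G$ is the number of order preserving maps $\mathcal P\to NC(n)$.

*Proof of Theorem 1.2.* We have $F(\beta)=m\log D-\beta^{-1}\log k+o(1)$. So (1.3) gives $\log_4k\le\Delta(G)\le\log k$.

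Suppose that $\mathcal L$ is Boolean, with $k=2^j$. Then $\mathcal P$ is an antichain with $j$ elements, and $\mu_G$ has the moments $(\operatorname{Cat}_n)^j$. It is thus the law of a product of $j$ independent Marchenko–Pastur variables. Each factor $x$ has $\mathbb Ex=1$ and $\mathbb E\,x\log x=\frac12$. Hence $\Delta(G)=j/2$.

Conversely, suppose that $\Delta(G)=\log_4k$. Let $v\in V$ belong to $k_1$ minimal cuts, with $0<k_1<k$, and put $k_0=k-k_1$. By (5.2),
$$S(V\setminus v,\emptyset)\le m\log D-\log_4k_0,\qquad S(V\setminus v,\{v\})\le m\log D-\log_4k_1.$$
Then (5.1) gives $\Delta(G)\ge-\operatorname{Pg}(-\log_4k_0,-\log_4k_1)$. By Lemma 4.4(ii) this exceeds $\log_4k$ unless $k_0=k_1$. So every vertex of $V$ lies in none, in half, or in all of the minimal cuts.

Let $W_0$ be the smallest minimal cut. For a vertex $v$ lying in half of the minimal cuts, let $W_v$ be the smallest one containing $v$. A vertex $u\in W_v\setminus W_0$ also lies in half of them, and it lies in each one that contains $v$. Hence $u$ and $v$ lie in the same minimal cuts, and $W_u=W_v$. The distinct sets $W_v\setminus W_0$ are therefore pairwise disjoint. The minimal cuts are exactly the unions of $W_0$ with some of these sets, so $\mathcal L$ is Boolean. $\square$

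**Example 6.2 (square lattice).** Let $V$ be the $n\times n$ grid. Continue each row by an edge to $A$ on the left and an edge to $B$ on the right. Continue each column by an edge to $A$ at the bottom and an edge to $B$ at the top.

The $2n$ rows and columns are edge-disjoint paths covering all edges. A cut is minimal exactly when it crosses each of them once, that is, when it is a Young diagram in the square. Thus $m=2n$ and $k=\binom{2n}n$. The poset $\mathcal P$ is a product of two chains of length $n$, which is not series-parallel for $n\ge3$. Theorem 1.2 gives
$$n-O(\log n)\le\Delta(G)\le n\log4.$$
So the correction to the von Neumann entropy is proportional to the length of the cut.

### 6.3. Networks with short cuts

We now remove the vertices in an order adapted to $\mathcal L$.

*Proof of Theorem 1.3.* For disjoint $U,W\subset V$, consider the sublattice
$$\mathcal K=\mathcal K(U,W)=\{W'\in\mathcal L:\ W\subset W'\subset W\cup U\}.$$
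Let $\delta_{\mathcal K}(W')$ be the number of elements covered by $W'$ in $\mathcal K$, and put $N(\mathcal K)=\sum_{W'\in\mathcal K}2^{-\delta_{\mathcal K}(W')}$. We prove by induction on $|U|$ that
$$Qe^{-S(U,W)}\ge N(\mathcal K).\tag{6.1}$$

If $|\mathcal K|\le1$, this follows from (5.2). Otherwise let $T$ be the largest element of $\mathcal K$, let $T'$ be an element covered by $T$, and choose $v\in T\setminus T'\subset U$. Put
$$\mathcal K_0=\mathcal K(U\setminus v,W),\qquad\mathcal K_1=\mathcal K(U\setminus v,W\cup v).$$
These consist of the members of $\mathcal K$ that omit $v$ and that contain $v$, respectively. Since $\mathcal K_0$ is closed downwards in $\mathcal K$, we have $\delta_{\mathcal K}=\delta_{\mathcal K_0}$ on $\mathcal K_0$.

Let $W'\in\mathcal K_1$. We claim that $W'$ covers $W'\cap T'\in\mathcal K_0$. Indeed, suppose that $W''\in\mathcal K$ and $W'\cap T'\subsetneq W''\subset W'$. Then $W''\not\subset T'$, so $W''\cup T'=T$. Hence $W'=W''\cup(W'\cap T')=W''$. Since $\mathcal K_1$ is closed upwards, its covering relations are also covering relations of $\mathcal K$. Therefore $\delta_{\mathcal K}\ge\delta_{\mathcal K_1}+1$ on $\mathcal K_1$, and
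$$N(\mathcal K)\le N(\mathcal K_0)+\tfrac12N(\mathcal K_1).$$
Now (6.1) follows from (5.1), Lemma 4.4(iii) and the induction hypothesis. The case $U=V$, $W=\emptyset$ is the first inequality of the theorem.

For the second, we show that $\delta(W)\le m$. Let $W$ cover $W_1,\dots,W_\delta$ in $\mathcal L$. For $i\ne j$ we have $W_i\cup W_j=W$, so the sets $W\setminus W_i$ are pairwise disjoint.

Each of these sets contains an endpoint of an edge of $\partial W$. Otherwise $\partial W_i$ would consist of $\partial W$ together with the edges leaving $W\setminus W_i$. There is at least one such edge by our assumption on $G$, and this would contradict the minimality of $W_i$. An edge of $\partial W$ has at most one endpoint in $W$, so $\delta\le m$. $\square$

**Open Question.** Among graphs with $k$ minimal cuts, is the correction largest for the path? That is, is $\Delta(G)\le\frac12+\dots+\frac1k$?

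## 7. Rényi entropies of order less than one

We end by adapting the argument to $S_\alpha$, with $0<\alpha<1$ fixed. Put
$$u(r)=\frac{\sin\pi\alpha}{\pi\alpha}\int_0^1\psi^{-\alpha}(1-\psi)^\alpha(1-r\psi)^\alpha\,d\psi,\qquad0\le r\le1.$$

**Proposition 7.1.** *In the setting of Theorem 1.1, suppose that $S_\alpha(\rho_1)\le S_\alpha(\rho_2)$, and let $r=e^{S_\alpha(\rho_1)-S_\alpha(\rho_2)}$. Then*
$$\operatorname{Tr}(ZZ^*)^\alpha\le u(r)\operatorname{Tr}\rho_1^\alpha.$$

*Proof.* Use the functions of Section 4.2 with this $r$. With $\kappa=\alpha\sin(\pi\alpha)/\pi$ we have $x^\alpha=\kappa\int_0^\infty\log(1+tx)\,t^{-\alpha-1}dt$. Inequality (4.5) holds for every choice of $r$, and it gives
$$\operatorname{Tr}(ZZ^*)^\alpha\le\int J_\alpha\,d\nu,\qquad J_\alpha(x,y)=\kappa\int_0^\infty\ell_t(x,y)\,t^{-\alpha-1}dt.$$
The last integral converges by (4.2).

Put $p=x^{\alpha-1}$ and $q=y^{\alpha-1}$. The substitutions used in Lemma 4.3 show that, for some constants $\kappa_1,\kappa_2$,
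$$J_\alpha=\kappa_1p+\kappa_2q+\kappa\,p\,j(q/p),\qquad j(z)=\int_0^\infty f(t)\,g\big(tz^{-1/(1-\alpha)}\big)\,t^{-\alpha}dt.$$
By Tonelli's theorem, $j$ is a primitive of
$$z\mapsto\frac1{1-\alpha}\int_0^\infty f\big(sz^{1/(1-\alpha)}\big)\,(-g'(s))\,s^{1-\alpha}ds.$$
This function is decreasing, so $j$ is concave. Hence $J_\alpha$ is concave in $(p,q)$.

By (4.4), $\int p\,d\nu=\operatorname{Tr}\rho_1^\alpha$ and $\int q\,d\nu=\operatorname{Tr}\rho_2^\alpha$. These are the values of $p$ and $q$ at the point $(x_0,rx_0)$, where $x_0=e^{-S_\alpha(\rho_1)}$. Jensen's inequality yields
$$\operatorname{Tr}(ZZ^*)^\alpha\le J_\alpha(x_0,rx_0)=J_\alpha(1,r)\operatorname{Tr}\rho_1^\alpha.$$
Two integrations by parts, using (4.3), give $J_\alpha(1,r)=\kappa\alpha^{-2}\int_0^1t(\psi)^{-\alpha}d\psi=u(r)$. $\square$

*Proof of Theorem 1.4.* Evaluating beta integrals, we find
$$u(0)=1,\qquad u(1)=\operatorname{Cat}_\alpha,\qquad\frac{u'(1)}{u(1)}=-\frac{1-\alpha}2.$$
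The binomial series for $(1-r\psi)^\alpha$ shows that $1-u(r)$ is a power series with nonnegative coefficients. In particular $0<\operatorname{Cat}_\alpha<1$ and $\beta_\alpha>0$.

It follows that $M(r)=u(r)^{-\beta_\alpha/(1-\alpha)}$ has nonnegative coefficients, with $M(0)=1$, $M(1)=2$ and $M'(1)=\beta_\alpha$. By Lemma 4.4(i), $M(r)\ge1+r^{\beta_\alpha}$. Proposition 7.1 therefore gives
$$e^{-\beta_\alpha S_\alpha(ZZ^*)}\ge M(r)\,e^{-\beta_\alpha S_\alpha(\rho_1)}\ge e^{-\beta_\alpha S_\alpha(\rho_1)}+e^{-\beta_\alpha S_\alpha(\rho_2)}.$$
Passing to $Z^*$ shows that the inequality between the outer terms also holds when $S_\alpha(\rho_1)>S_\alpha(\rho_2)$.

The induction in the proof of Theorem 5.2 now yields
$$e^{-\beta_\alpha S_\alpha(Z_\varphi Z_\varphi^*)}\ge\sum_{W\subset V}e^{-\beta_\alpha S_\alpha(\varphi_W)},$$
and Proposition 5.3 transfers this to $\rho_A$.

For optimality, take the path with two edges. The moment of order $\alpha$ of the Marchenko–Pastur law is $\operatorname{Cat}_\alpha$, so $S_\alpha(\rho_A)=\log D-\beta_\alpha^{-1}\log2+o(1)$ in probability. For $\beta<\beta_\alpha$ this exceeds $F(\beta)$ by a positive constant in the limit. $\square$

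**Remark 7.2.** Since $S_\alpha\ge S$, a flat network with equal bond dimensions and $k$ minimal cuts has a correction of order $\alpha$ between $\beta_\alpha^{-1}\log k$ and $\log k$. As $\alpha\to1$ we have $\beta_\alpha\to\log4$. The order $\alpha=\frac12$ is the logarithmic negativity of the pure state, and $\beta_{1/2}=\log2/(2\log(3\pi/8))\approx2.11$.
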